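\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Transferring Bayesian Inference from Independent Samples to Informative Multistage Surveys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The survey-weighted pseudo-posterior corrects for informative selection, but its credible sets generally have the wrong coverage, and the known repairs are justified only for models of fixed finite dimension. We give a method that also covers hierarchical and nonparametric models. We randomly round the weights of a stratified multistage survey to zero or one and compute the ordinary posterior from the retained units. The design may select as few as two primary units per stratum, dependence within primary units is unrestricted, and the subsample size is of the order of the number of strata. We prove that draws from this posterior have asymptotically the same joint law, in total variation, as posterior draws from an independent sample. The result holds for every model and prior that satisfy standard contraction conditions and one Lindeberg-type condition, which we show to be sharp for the method. Coverage theorems and semiparametric Bernstein--von Mises theorems for independent data therefore carry over without new proofs. For smooth functionals, repeated subsampling gives intervals with nominal coverage and the precision of the full weighted sample. We verify the conditions for random effects and Gaussian process logistic models.
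\end{abstract}

\section{Introduction}

An analyst with survey data would like to choose a Bayesian model for the population and then trust the resulting intervals. Two features of surveys stand in the way. Selection is informative, so the sampled values do not follow the population distribution. Selection is also dependent, because units are drawn in clusters within strata. The pseudo-posterior of Savitsky and Toth (2016) addresses the first feature by raising each likelihood term to its survey weight. Williams and Savitsky (2020) studied its consistency when the dependence persists as the population grows, and they left the behavior of posterior intervals as an open problem.

That problem now has answers for models of fixed finite dimension. Much of the appeal of Bayesian analysis, however, lies in models with many random effects or with unknown functions. We know of no general coverage theorem for such models under an informative multistage design. For independent data there is a large literature, in which each prior and each functional tends to need its own argument.

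This work shows that those arguments need not be repeated for surveys. We construct a random subsample for which the unweighted posterior behaves as if the data were independent (Theorem~\ref{main}). The statement concerns the whole posterior, including hyperparameters and functionals with no normal limit. The subsample itself can be easy to distinguish from an independent sample. What we prove is that the posterior does not register the difference. For smooth functionals, the information lost by subsampling is then recovered by repetition (Theorem~\ref{intervals}).

\subsection{Motivating Example: Household Surveys}

The National Survey on Drug Use and Health selects geographic areas within strata, then dwellings within areas, then at most two people within dwellings. Analysts of such surveys usually receive weights together with labels for strata and primary sampling units (PSUs), often with two PSUs per stratum. For a logistic regression with a few coefficients, this is enough to compute valid intervals. Suppose instead that the prevalence of smoking is modeled with a random effect for each of many demographic groups, or as an unknown function of age. Williams, McGuire and Savitsky (2025) document the difficulties of the standard adjustment in the first case. Section~\ref{sec:app} treats both cases.

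\subsection{Review of Methods for Interval Estimation under Complex Sampling}

Williams and Savitsky (2021) showed that the pseudo-posterior and the weighted maximum likelihood estimator have different limiting covariances, and they rescaled the posterior draws to match. Han and Wellner (2021) studied contraction rates and a finite-dimensional Bernstein--von Mises theorem; see also the comment arXiv:2612.07735. Le\'on-Novelo and Savitsky (2019) model the weights jointly with the response. Das, Bandyopadhyay and Pati (2025) and Morikawa, Kim and Chang (2026) justify weighted bootstrap procedures, under nearly independent and Poisson selection respectively. The coverage results in these papers concern a finite-dimensional analysis model. Gunawan et al.\ (2020) fit the analyst's model to regenerated samples and assess coverage empirically.

The closest idea to ours is \emph{inverse sampling}, due to Hinkins, Oh and Scheuren (1997) and developed by Rao, Scott and Benhin (2003). One draws subsamples that are exact simple random samples, analyzes each by standard methods, and estimates the variance of the combined estimate as a within-subsample variance minus a between-subsample variance. Hoffman, Sen and Weinberg (2001) and Follmann, Proschan and Leifer (2003) use the same device for clustered data. We borrow this combination rule. Exact inversion is of little use for finely stratified designs, however. A simple random sample may fall entirely in one stratum, so its size cannot exceed the smallest stratum sample size. We match only the first few factorial moments of an independent sample, which allows the subsample to grow in proportion to the number of strata.

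Our comparison uses Lindeberg's exchange method, which was applied to Gibbs measures by Carmona and Hu (2006), Chatterjee (2006) and Korada and Montanari (2011). Our contraction argument adapts those of Ghosal, Ghosh and van der Vaart (2000) and Walker, Lijoi and Pr\"unster (2007). No result on the pseudo-posterior is used.

Section~\ref{sec:method} defines the subsample, and Section~\ref{sec:main} gives the main results. Section~\ref{sec:ex} shows by two examples that our extra condition cannot be dropped. Section~\ref{sec:app} contains the applications and Section~\ref{sec:conc} concludes. The enabling lemmas are in the Appendix.

\section{Subsampled Posterior to Account for Informative Sampling}\label{sec:method}

The population has $H$ strata, and stratum $h$ consists of $N_h$ PSUs. Unit $i$ carries a value $X_i$ in a standard Borel space. Let $N$ be the expected number of units. The target $P_0$, with density $p_0$, is the distribution of a typical unit:
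\[
\E\sum_{i\in\text{population}}f(X_i)=N\,P_0f .
\]
The analyst specifies jointly measurable densities $p_\theta$, $\theta\in\Theta$, and a prior $\Pi$. The parameter may include hyperparameters. In a regression model we include the true covariate density in $p_\theta$, and it cancels from every posterior.

Let $\mathcal S_h$ be the set of PSUs selected in stratum $h$. Conditionally on the population, let $\pi_S=\Pr(S\subseteq\mathcal S_h)$ and $\pi_c=\pi_{\{c\}}$, and let $\pi_{i|c}$ be the inclusion probability of unit $i$ given that its PSU $c$ is selected. The survey weights are $w_i=1/(\pi_c\pi_{i|c})$. Write $W_c$ for the total weight of the units sampled in $c$.

Fix an integer $q\ge2$ and a nonrandom scale $\rho>0$, and put $r=\rho N$. For $S\subseteq\mathcal S_h$ with $|S|=k\le q$, define
\begin{equation}\label{aS}
a_S=\kappa_S\prod_{c\in S}\rho W_c,\qquad
\kappa_S=\frac{N_h^k}{(N_h)_k}\,\frac{\prod_{c\in S}\pi_c}{\pi_S},
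\end{equation}
where $(n)_k=n(n-1)\cdots(n-k+1)$. Thus $a_\emptyset=1$. Put $a_S=0$ when $|S|>q$. Independently in each stratum, we proceed as follows.
\begin{enumerate}
\item Choose the set $S\subseteq\mathcal S_h$ with probability $b_S=\sum_{S\subseteq S'\subseteq\mathcal S_h}(-1)^{|S'|-|S|}a_{S'}$.
\item From each $c\in S$ keep one sampled unit, choosing $i$ with probability $w_i/W_c$.
\end{enumerate}
Let $\Xi$ be the multiset of retained values. The \emph{subsampled posterior} is the ordinary posterior
\[
\Pi(d\theta\mid\Xi)\propto\prod_{x\in\Xi}p_\theta(x)\,\Pi(d\theta).
\]
Unit $i$ is kept with probability $\rho w_i$. Hence $\Xi$ has expected size $r$, and the average of its log-likelihood over the subsampling is the log pseudo-likelihood with weights $\rho w_i$.

If $n_h$ PSUs are drawn by simple random sampling, then $\kappa_S=n_h^k/(n_h)_k$. We use the same value of $\kappa_S$ in the \emph{with-replacement model} that underlies routine variance estimation. In that model the $n_h\ge q$ sampled PSUs of a stratum, with their weights, are independent and identically distributed, and $\E\sum_{i\in\text{sample}}w_if(X_i)=NP_0f$. Only weights and labels are then needed. For example, with $n_h=q=2$ we keep both PSUs with probability $2\rho^2W_1W_2$, and PSU $c$ alone with probability $\rho W_c-2\rho^2W_1W_2$.

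\section{Distribution of the Subsampled Posterior}\label{sec:main}

\subsection{Point process functionals}

Our reference is a sample $\Xi^*$ of independent draws from $P_0$ whose size is Poisson with mean $r$. For a prior that does not depend on the sample size, any convergence in probability known for independent samples of size $n\to\infty$ holds for $\Xi^*$ as $r\to\infty$, by conditioning on the size.

For a finite multiset $\zeta$ we write $\zeta f=\sum_{x\in\zeta}f(x)$, and $\zeta+x$ for $\zeta$ with $x$ added. Let $d(p,p')=\{\int(\sqrt p-\sqrt{p'})^2\}^{1/2}$ be the Hellinger distance. On $\{p_0>0\}$ put
\[
L_\theta=p_\theta/p_0,\qquad u_\theta=L_\theta-1 .
\]
Let $\mathcal L_m$ be the joint law of $m$ conditionally independent draws from $\Pi(\cdot\mid\Xi)$, averaged over the population, the survey and the subsampling. Define $\mathcal L_m^*$ in the same way from $\Xi^*$. Limits are taken along a sequence of problems with $r\to\infty$ and $q$ fixed. The symbol $C_q$ denotes a constant that depends only on $q$.

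\subsection{Main result}

Let $\eps>0$ and $C>0$, and put $M=3C+10$.

\begin{description}
\item[(A1)] (Size of the model) There is a countable measurable partition $\{\Theta_j\}$ of $\Theta$ into sets of Hellinger diameter at most $\eps$ with
\[
\sum_j\Pi(\Theta_j)^{1/2}\le\exp(Cr\eps^2).
\]
\item[(A2)] (Prior mass near the truth)
\[
\Pi\big(-P_0\log L_\theta\le\eps^2,\ P_0(\log L_\theta)^2\le\eps^2\big)\ge\exp(-Cr\eps^2).
\]
\item[(A3)] (Localizing set) The measurable set $B\subseteq\Theta$ satisfies
\[
\Pi\big(d(p_\theta,p_0)\le M\eps,\ \theta\notin B\big)\le\exp(-M^2r\eps^2).
\]
For this set we write
\[
\Lambda=r\sup_{\theta\in B}P_0\min\big(|u_\theta|^{q+1},|u_\theta|\big).
\]
\item[(A4)] (Stratified multistage design) The strata are independent, jointly in their values and their selection. Either the with-replacement model holds, or each stratum has the following structure. Its $N_h\ge q$ population PSUs are independent and identically distributed. Selection may depend in any way on the population of the stratum, with $\pi_S>0$ whenever $|S|\le q$. Given the population and $\mathcal S_h$, units are sampled independently across PSUs, with probabilities $\pi_{i|c}>0$ that do not depend on $\mathcal S_h$.
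\item[(A5)] (Scale of the weights) Almost surely, for every $h$ and every $S\subseteq\mathcal S_h$,
\[
\sum_{c\in\mathcal S_h\setminus S}a_{S\cup\{c\}}\le a_S/4 .
\]
\end{description}

Conditions (A1) and (A2) are standard conditions for contraction at rate $\eps$ under independent sampling. The additional requirement on the model will be $\Lambda\to0$, which is a Lindeberg condition on the likelihood ratios near the truth. In a smooth parametric model with compact parameter set and $P_0|u_\theta|^3\lesssim|\theta-\theta_0|^3$, it holds with $\eps^2=(\log r)/r$.

Condition (A4) leaves the joint distribution within a PSU unrestricted, both for values and for inclusion. Systematic sampling of dwellings and selection of one person per household are allowed. Neither the PSU sizes nor the sampling fraction are restricted. The strata may have entirely different distributions, and may for instance be narrow intervals of the response.

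Condition (A5) determines how large $r$ can be. Suppose that $|\mathcal S_h|\le\bar n$, $\kappa_{S\cup\{c\}}\le\bar\kappa\kappa_S$ and $W_c\le\bar WN/H$. Then (A5) holds with $r=H/(4\bar n\bar\kappa\bar W)$, which is of the order of the number of sampled PSUs. No larger order is possible in general, since all units of a PSU may share one value. In the with-replacement model, large strata can first be split into groups of $q$ to $2q-1$ PSUs.

\begin{theorem}\label{main}
Suppose (A1)--(A5) hold. Then for every $m\ge1$,
\begin{equation}\label{tv}
\big\|\mathcal L_m-\mathcal L_m^*\big\|_{\rm TV}\le C_q\Big\{m^{(q+1)/2}\Lambda+\frac{m}{r\eps^2}\Big\}.
\end{equation}
If $r\eps^2\to\infty$ and $\Lambda\to0$, the bound tends to zero for each fixed $m$, and also when $m$ grows slowly enough.
\end{theorem}

\begin{proof}
We prove a stronger statement. For measurable $f:\Theta^m\to[-1,1]$ and a real measurable function $v$, let $U(\zeta)=\int f\,d\Pi(\cdot\mid\zeta)^{\otimes m}$. We claim that
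\begin{equation}\label{joint}
\big|\E\,U(\Xi)e^{i\Xi v}-\E\,U(\Xi^*)e^{i\Xi^*v}\big|
\le C_q\Big\{m^{(q+1)/2}\Lambda+\frac m{r\eps^2}+rP_0\min(|v|^{q+1},1)\Big\}.
\end{equation}
Taking $v=0$ gives \eqref{tv}.

We make three replacements, in both expectations. Restricting the posterior to $B$ costs at most a constant times $m/(r\eps^2)$, by Lemma~\ref{local}. Truncating the likelihood ratios costs at most $C_qm\Lambda$, by Lemma~\ref{trunc}. Replacing $v$ by $v1\{|v|\le1\}$ costs at most $2rP_0(|v|>1)$ in each expectation, by Lemma~\ref{law}(a). Lemma~\ref{swap} bounds the difference that remains.
\end{proof}

Any interval, band, test or model choice that is computed from $m$ posterior draws thus has asymptotically the same operating characteristics as under independent sampling. One consequence needs no prior-specific theory at all.

\begin{corollary}\label{calib}
Draw $\theta_0$ from $\Pi$ and let $P_0=P_{\theta_0}$, with $r$ not depending on $\theta_0$. Suppose that for fixed $m$ the left side of \eqref{tv} tends to zero in $\Pi$-probability. Let $\psi$ be any real functional of $\theta$ and let $1\le j\le m/2$. The interval from the $j$th smallest to the $j$th largest value of $\psi$ among the $m$ draws contains $\psi(\theta_0)$ with probability at least $1-2j/(m+1)-o(1)$. The probability converges to $1-2j/(m+1)$ if the prior law of $\psi$ has no atoms.
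\end{corollary}

\begin{proof}
Under independent sampling, $\theta_0$ and the $m$ posterior draws are exchangeable. Integrating the left side of \eqref{tv} over $\theta_0$ shows that their joint law under the survey is within $o(1)$ of this exchangeable law in total variation.
\end{proof}

\subsection{Intervals with the precision of the full sample}

Now fix $P_0$ and a real functional $\psi(\theta)$ with true value $\psi_0$. Let $\Phi$ be the standard normal distribution function and $z_\gamma=\Phi^{-1}(\gamma)$. We assume only that $\psi$ obeys a Bernstein--von Mises theorem for \emph{independent} data.

\begin{description}
\item[(A6)] (Normal limit under independent sampling) There is a fixed function $\varphi$ with $P_0\varphi=0$ and $\sigma^2=P_0\varphi^2\in(0,\infty)$ such that, for every $t$,
\[
\Pi\big(\sqrt r\,(\psi-\psi_0)\le t\mid\Xi^*\big)-\Phi\Big(\frac{t-r^{-1/2}\Xi^*\varphi}{\sigma}\Big)\to0\quad\text{in probability}.
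\]
\end{description}

Draw $R$ subsamples $\Xi_1,\dots,\Xi_R$, independently given the survey. Let $\hat\psi_b$ and $I_b$ be the median and the interquartile range of $\psi$ under $\Pi(\cdot\mid\Xi_b)$. Let $\hat\psi$ and $I$ be the median and the interquartile range of $\hat\psi_1,\dots,\hat\psi_R$. Put
\[
\hat V=\frac{(\operatorname{median}_bI_b)^2-I^2}{(2z_{3/4})^2},\qquad
V=\Var\Big(\frac1N\sum_{i\in\text{sample}}w_i\varphi(X_i)\Big).
\]

\begin{theorem}\label{intervals}
Suppose (A1)--(A6) hold with $r\eps^2\to\infty$ and $\Lambda\to0$. Then (A6) also holds with $\Xi$ in place of $\Xi^*$. If $R\to\infty$ at any rate, then
\[
\hat\psi-\psi_0=\frac1N\sum_{i\in\text{\rm sample}}w_i\varphi(X_i)+o_P(r^{-1/2}),\qquad \hat V=V+o_P(r^{-1}).
\]
If also $\liminf rV>0$, then $\hat V/V\to1$ in probability, and $\hat\psi\pm z_{1-\gamma/2}\hat V^{1/2}$ has coverage tending to $1-\gamma$.
\end{theorem}

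\begin{proof}
Fix $t$. Let $U=\Pi(\sqrt r(\psi-\psi_0)\le t\mid\Xi)$ and $S=r^{-1/2}\Xi\varphi$, and define $U^*$ and $S^*$ from $\Xi^*$. Apply \eqref{joint} with $f$ a product of $m$ indicators and $v=y\varphi/\sqrt r$. Its last term tends to zero by dominated convergence, because $q+1>2$. Hence $\E U^me^{iyS}-\E(U^*)^me^{iyS^*}\to0$ for all $m\ge1$ and all $y$, and taking $f=1$ covers $m=0$.

Both pairs are tight, since $U$ and $U^*$ lie in $[0,1]$ and $S$ and $S^*$ have mean zero and variance $\sigma^2$. They therefore have the same subsequential limits in law. By (A6), each limit is carried by the graph $U=\Phi((t-S)/\sigma)$. This proves the first claim. With $S_b=r^{-1/2}\Xi_b\varphi$, monotonicity in $t$ and tightness now give
\begin{equation}\label{quant}
\sqrt r(\hat\psi_b-\psi_0)=S_b+o_P(1),\qquad \sqrt r\,I_b=2z_{3/4}\sigma+o_P(1)
\end{equation}
for each $b$.

Let $\mathcal F$ be generated by the population and the survey. Then
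\[
S_0:=\E(S_1\mid\mathcal F)=\frac{\sqrt r}{N}\sum_{i\in\text{sample}}w_i\varphi(X_i)
\]
has variance $rV\le\sigma^2$. It suffices to argue along subsequences on which $rV\to\tau^2$. Put $\omega^2=\sigma^2-\tau^2$.

The variables $D_b=\sqrt r(\hat\psi_b-\psi_0)-S_0$ are independent and identically distributed given $\mathcal F$. By \eqref{quant} and Lemma~\ref{clt}, $(D_1,D_2)$ converges in law to two independent $N(0,\omega^2)$ variables. So at each continuity point $t$ of that law, the first two moments of $\Pr(D_1\le t\mid\mathcal F)$ converge to $N(0,\omega^2)(-\infty,t]$ and to its square. This conditional probability therefore converges in probability to that constant. The empirical distribution function of $D_1,\dots,D_R$ differs from it by $O_P(R^{-1/2})$. Consequently
\[
\sqrt r(\hat\psi-\psi_0)-S_0\to0,\qquad \sqrt r\,I\to2z_{3/4}\omega
\]
in probability, also when $\omega=0$.

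For any $\delta>0$, the expected fraction of $b$ with $|\sqrt rI_b-2z_{3/4}\sigma|>\delta$ tends to zero, by \eqref{quant}. Thus $r\hat V\to\sigma^2-\omega^2=\tau^2$ in probability. Finally, $S_0$ converges in law to $N(0,\tau^2)$ by Lemma~\ref{clt}, which gives the coverage.
\end{proof}

In a regular parametric model, $V$ is the sandwich variance of the weighted maximum likelihood estimator. The interval is then first-order equivalent to that of Williams and Savitsky (2021). Theorem~\ref{intervals} reaches the same precision in infinite-dimensional models, and the analyst does not need to know $\varphi$. The condition $\liminf rV>0$ holds when $r\asymp H$ and each stratum contributes variance of order $H^{-2}$.

\section{Examples}\label{sec:ex}

The condition $\Lambda\to0$ ties the complexity of the model to the number of PSUs per stratum. We show that it is sharp for our method, and that every method needs some condition of this kind.

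Both examples use the standard device of priors with matching moments. Let $\Gamma_0$ and $\Gamma_1$ put mass $2^{-q}\binom{q+1}{k}$ on the even and the odd $k\in\{0,\dots,q+1\}$, respectively. The $(q+1)$th finite difference annihilates polynomials of degree at most $q$. So these laws have the same first $q$ moments, and their $(q+1)$th moments differ by a constant $\varkappa\ne0$. Under the prior, $A$ is uniform on $\{0,1\}$, the variables $U_1,U_2,\dots$ are independent with law $\Gamma_A$ given $A$, and $\theta=(A,U_1,U_2,\dots)$.

In both examples each stratum has $q$ PSUs of one unit each, all of which are observed. Then (A4) and (A5) hold with $r=H/4$. All densities will be within a factor $1\pm O(\delta)$ of $p_0$, for some $\delta\to0$ with $H\delta^2\to\infty$. Hence (A1)--(A3) hold with a single cell, $B=\Theta$, $\eps\asymp\delta$ and $r\eps^2\to\infty$.

\subsection{Sharpness of the Lindeberg Condition}

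\begin{proposition}
For every $q\ge2$ there is a sequence of problems satisfying (A1)--(A5), with $r\eps^2\to\infty$ and $\Lambda$ bounded, for which $\liminf\|\mathcal L_1-\mathcal L_1^*\|_{\rm TV}>0$.
\end{proposition}

\begin{proof}
Let $H=3J$ and let every unit of stratum $h$ have the value $h$, so that $P_0$ is uniform on $\{1,\dots,H\}$. Divide these points into $J$ triples. On triple $j$ let $u_\theta=\delta U_j\cdot(2,-1,-1)$, where $J\delta^{q+1}=1$. Then $\Lambda\asymp1$.

Let $n_1,n_2,n_3$ be the counts of the data in triple $j$, with sum $n$. Put $g_j(z)=(1+2z)^{n_1}(1-z)^{n_2+n_3}$ and $Y_{aj}=\int g_j(\delta U)\,d\Gamma_a(U)$. The posterior log odds of $A=1$ are $\sum_j\log(Y_{1j}/Y_{0j})$. Let $c_j$ be the coefficient of $z^{q+1}$ in $g_j$. For a constant $K$ and small $\delta$ we have $|c_j|\le K^n$ and
\[
|Y_{1j}-Y_{0j}-\varkappa\delta^{q+1}c_j|\le\delta^{q+2}K^n,\qquad |Y_{aj}-1|\le\delta K^n,\qquad Y_{aj}\ge K^{-n}.
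\]
Hence $\log(Y_{1j}/Y_{0j})=\varkappa\delta^{q+1}c_j+O(\delta^{q+2}K^{3n})$. The counts are bounded or Poisson, and independent across triples, so the log odds converge in probability to $\varkappa\,\E c_1$.

Under $\Xi^*$ we have $\E g_1(z)=1$, so the limit is zero. Under $\Xi$, Lemma~\ref{law} gives $\E g_1(z)=\exp_q(z/2)\exp_q(-z/4)^2$, where $\exp_q$ is the Taylor polynomial of degree $q$ of the exponential. Therefore
\[
\E c_1=-\frac{2^{q+1}+2(-1)^{q+1}}{4^{q+1}(q+1)!}\ne0 .
\]
The probability that a posterior draw has $A=1$ thus has different limits under $\Xi$ and $\Xi^*$.
\end{proof}

\subsection{A Barrier for Every Method}

\begin{proposition}\label{barrier}
For every $q\ge2$ there is a sequence of problems satisfying (A1)--(A5) at every $\theta_0$, with $\eps\to0$ and $r\eps^2\to\infty$, that has the following property. For any randomized function of the survey data, the total variation distance between its law and $\mathcal L_1^*$, averaged over $\theta_0\sim\Pi$, is at least $1/2-o(1)$.
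\end{proposition}

\begin{proof}
Let $p_\theta(h,y)=(1+y\delta U_h)/(2H)$ on $\{1,\dots,H\}\times\{-1,1\}$, where $\delta\to0$ and $H\delta^{2q+2}\to\infty$. The units of stratum $h$ have values $(h,y)$, with independent $y$ of mean $\delta U_h$. Their likelihood is a polynomial of degree $q$ in $U_h$. After averaging over the $U_h$, the survey data are therefore independent of $A$. Any output identifies $A$ with probability at most $1/2$.

For $\Xi^*$, let $T_h$ be the sum, over all sets of $q+1$ observations with first coordinate $h$, of the product of their $y$ values. Given $A$, the $T_h$ are independent and identically distributed, with bounded variance and mean $(\delta/4)^{q+1}\E(U_1^{q+1}\mid A)/(q+1)!$. Their average gives a consistent test for $A$. A posterior draw has the wrong value of $A$ with probability at most twice the Bayes error, which tends to zero.
\end{proof}

\section{Application to Hierarchical and Nonparametric Logistic Models}\label{sec:app}

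Let $X=(Z,Y)$, where $Z$ has law $Q$ and $\Pr(Y=1\mid Z)=F(f(Z))$ with $F(t)=1/(1+e^{-t})$. Write $\|\cdot\|_2$ for the norm of $L^2(Q)$. We use the elementary bounds
\begin{equation}\label{logit}
d(p_f,p_g)\le\tfrac14\|f-g\|_2,\qquad -P_0\log L_f\le\tfrac18\|f-f_0\|_2^2,\qquad |\log L_f|\le|f-f_0|.
\end{equation}
Throughout this section the design is any one that satisfies (A4) and (A5).

\subsection{Random Effects}

Let $Z$ label $J$ groups whose probabilities are of exact order $1/J$. The effects $f(1),\dots,f(J)$ are independent and normal given their mean and variance, which have a hyperprior with compact support in $\mathbb R\times(0,\infty)$.

\begin{proposition}
Suppose $J\le r^\gamma$ for some $\gamma<(q-1)/(2q)$. Then the bound \eqref{tv} tends to zero for each $m$, uniformly over true effects with $\max_j|f_0(j)|\le K\sqrt{\log r}$, for any fixed $K$.
\end{proposition}

\begin{proof}
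Take $\eps^2=J(\log r)/r$. The prior density of the effects is at most $\prod_jc_1e^{-c_2f(j)^2}$. Cubes of side $\eps$ therefore give $\sum_j\Pi(\Theta_j)^{1/2}\le(c_3/\sqrt\eps)^J$, which is (A1). The cube of side $\eps$ centered at $f_0$ has prior mass at least $e^{-c_4J\log r}$, which gives (A2) by \eqref{logit}.

Let $B=\{d(p_f,p_0)\le M\eps\}$. On $B$ we have $\|F(f)-F(f_0)\|_2\lesssim\eps$ and $\|F(f)-F(f_0)\|_\infty\lesssim\sqrt J\eps$. Also $|u_f|\le r^{o(1)}|F(f)-F(f_0)|$. Hence
\[
\Lambda\le r^{1+o(1)}(\sqrt J\eps)^{q-1}\eps^2=r^{o(1)}J^qr^{-(q-1)/2}\to0.\qedhere
\]
\end{proof}

For large $K$, effects drawn from the prior satisfy the bound on $f_0$ with probability tending to one. By Corollary~\ref{calib}, the intervals for each group effect and for the variance component have their nominal prior-averaged coverage in the limit.

\subsection{Gaussian Process Priors}

Let $(e_k)$ be a uniformly bounded orthonormal sequence in $L^2(Q)$. Let $f=\sum_k\theta_ke_k$, with independent $\theta_k\sim N(0,k^{-2\alpha-1})$. Consider the standardized prevalence $\psi(f)=\int\chi F(f)\,dQ$, where $Q$ is known and $\chi$ is a nonzero finite linear combination of the $e_k$.

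\begin{proposition}\label{gp}
Suppose $f_0=\sum_k\theta_{0k}e_k$ with $\sum_kk^{2\beta}\theta_{0k}^2<\infty$, where $0<\beta\le\alpha$ and
\[
\frac{\beta}{2\alpha+1}>\frac{q+1}{4q}.
\]
Then (A1)--(A3) hold with $\eps=r^{-\beta/(2\alpha+1)}$ and $\Lambda\to0$. Condition (A6) holds with $\varphi(z,y)=\chi(z)\{y-F(f_0(z))\}$. Hence Theorems~\ref{main} and~\ref{intervals} apply.
\end{proposition}

For $\alpha=\beta$ the requirement is $\alpha>3/2$ when $q=2$ and $\alpha>1$ when $q=3$. Prior draws have every smoothness $\beta<\alpha$, so under the same requirement Corollary~\ref{calib} applies to all functionals, including the values $f(z)$.

\begin{proof}
Put $D=\lceil r\eps^2\rceil$. The hypotheses give $\beta>1/2$, $D^{-\alpha}\le D^{-\beta}\le\eps$ and $\sqrt D\eps\to0$. Let $\mathbb H=\{\sum_kk^{2\alpha+1}\theta_k^2\le1\}$, and let $\mathbb B$ be the unit ball of $\|\cdot\|_2$. We use three standard facts (Ghosal and van der Vaart, 2017, Chapter 11).
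\begin{itemize}
\item $-\log\Pi(\|f-f_0\|_2\le\eps)\lesssim\eps^{-1/\alpha}+\eps^{-(2\alpha-2\beta+1)/\beta}$, and $-\log\Pi(\eps\mathbb B)\lesssim\eps^{-1/\alpha}$.
\item The logarithm of the $\delta$-covering number of $\mathbb H$ in $\|\cdot\|_2$ is $O(\delta^{-2/(2\alpha+1)})$.
\item Borell's inequality: $\Pi(t\mathbb H+\eps\mathbb B)\ge\Phi\{\Phi^{-1}(\Pi(\eps\mathbb B))+t\}$ for $t\ge0$.
\end{itemize}

\emph{Conditions (A1) and (A2).} The bounds in the first fact are $O(r\eps^2)$, so \eqref{logit} gives (A2). The sets $E_j=j\sqrt r\eps\mathbb H+\eps\mathbb B$ exhaust the space. Each is covered by $\exp(c_1jr\eps^2)$ balls of radius $2\eps$, and $\Pi(E_j^c)\le\exp\{-(j-c_2)_+^2r\eps^2/2\}$. Partition $E_j\setminus E_{j-1}$ by these balls, with $E_0=\emptyset$. The cells have Hellinger diameter at most $\eps$. By the Cauchy--Schwarz inequality, the sum in (A1) is at most
\[
\sum_{j\ge1}\exp\big[\{c_1j/2-(j-1-c_2)_+^2/4\}r\eps^2\big]\le\exp(c_3r\eps^2).
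\]

\emph{Condition (A3).} Fix $\gamma\in(1/2,\beta)$ and put $\|g\|_*^2=\sum_k\max(1,k/D)^{2\gamma}g_k^2$, where the $g_k$ are the coefficients of $g$. Since $\sum_k\max(1,k/D)^{-2\gamma}\lesssim D$, we have $\|g\|_\infty\lesssim\sqrt D\|g\|_*$.

Let $g^+$ be the part of $g$ with $k>D$. Then $\|f_0^+\|_*\lesssim D^{-\beta}$. Under the prior, $\E\|f^+\|_*^2\lesssim D^{-2\alpha}$, and each weighted coordinate of $f^+$ has variance at most $D^{-2\alpha-1}$. By Gaussian concentration, $g=f-f_0$ satisfies $\|g^+\|_*\le K_1\eps$ outside a set of prior mass $e^{-M^2D}$.

Suppose that this bound holds and that $\|g\|_2>K_2\eps$. With $t=K_2\eps/\|g\|_2$ we get $\|tg\|_\infty\lesssim(K_1+K_2)\sqrt D\eps\to0$. The Hellinger distance from $p_0$ increases along the ray $t\mapsto f_0+tg$. So $d(p_f,p_0)\ge c_0K_2\eps$ for large $r$, where $c_0>0$ depends only on $\|f_0\|_\infty$. Choosing $K_2>M/c_0$ shows that (A3) holds for $B=\{\|f-f_0\|_*\le K\eps\}$ with $K=K_1+K_2$. On $B$ we have $|u_f|\lesssim|g|$, and so
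\[
\Lambda\lesssim r(\sqrt D\eps)^{q-1}\eps^2\asymp r^{(q+1)/2}\eps^{2q}\to0 .
\]

\emph{Condition (A6).} We follow the argument of Castillo and Rousseau (2015). Let $B'=\{\|f-f_0\|_*\le2K\eps\}$, and let $\ell(f)$ be the log-likelihood of $\Xi^*$. Symmetrization and the contraction principle for Rademacher sums give
\[
\E\sup_{f\in B'}r^{-1/2}\big|(\Xi^*-rP_0)[\chi\{F(f)-F(f_0)\}]\big|
\lesssim\eps\Big\{\sum_k\max(1,k/D)^{-2\gamma}\Big\}^{1/2}\to0 .
\]
Also $\|f-f_0\|_\infty\to0$ uniformly on $B'$. For fixed $t$, Taylor's formula then gives, uniformly on $B'$,
\[
\ell(f)-\ell(f-t\chi/\sqrt r)=tr^{-1/2}\Xi^*\varphi-t\sqrt r\{\psi(f)-\psi_0\}+t^2\sigma^2/2+o_P(1).
\]
The shift $f\mapsto f-t\chi/\sqrt r$ affects finitely many coordinates, so it changes the prior density by a factor $1+o(1)$ uniformly on $B'$. Both $B'$ and its shift eventually contain $B$, so both have posterior mass tending to one by Lemma~\ref{local}. A change of variables gives
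\[
\E\big[e^{t\sqrt r(\psi-\psi_0)}\mid\Xi^*,B'\big]=\exp\big\{tr^{-1/2}\Xi^*\varphi+t^2\sigma^2/2+o_P(1)\big\}.
\]
Convergence of these Laplace transforms for every $t$ yields (A6).
\end{proof}

\section{Conclusions}\label{sec:conc}

For stratified multistage designs, posterior inference can be reduced to the independent case. After one random rounding of the weights, the analyst's unmodified model gives a posterior with the same asymptotic law as under independent sampling. For functionals with a Bernstein--von Mises theorem, repeating the rounding restores the precision of the weighted sample. The only joint inclusion probabilities involved are those of at most $q$ PSUs within a stratum.

The results have limits. They concern the subsampled posterior and make no claim about the credible sets of the pseudo-posterior itself. They do not cover one PSU per stratum, systematic selection of PSUs, or strata formed from the ranks of the realized population. A design with few strata and few PSUs gives a small $r$. One subsample uses at most one unit per PSU, and we recover that loss only for functionals satisfying (A6). Since $\hat V$ is a difference, many subsamples may be needed when $rV$ is small relative to $\sigma^2$, and we have not studied finite-sample performance.

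Finally, for likelihood ratios of uniform size $1\pm\delta$, our method succeeds when $r\delta^{q+1}\to0$, while the proof of Proposition~\ref{barrier} rules out all methods when $r\delta^{2q+2}\to\infty$. What can be achieved between these thresholds is open.

\appendix
\section{Enabling Lemmas}

Conditions (A1)--(A5) are in force throughout. For a function $T$ of a finite multiset, put $\Delta_xT(\zeta)=T(\zeta+x)-T(\zeta)$ and $\Delta^k=\Delta_{x_1}\cdots\Delta_{x_k}$. Write $\exp_j(a)=\sum_{k\le j}a^k/k!$.

\begin{lemma}\label{law}
The numbers $b_S$ form a probability distribution, and unit $i$ is kept with conditional probability $\rho w_i$. The contributions $\Xi^h$ of the strata to $\Xi$ are independent. There are measures $\lambda_h$, with masses $\mu_h\le1/4$ and $\sum_h\lambda_h=rP_0$, such that for bounded $T$,
\begin{equation}\label{newton}
\E T(\Xi^h)=\sum_{k=0}^q\frac1{k!}\int\Delta^kT(\emptyset)\,d\lambda_h^{\otimes k}
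=\sum_{k=0}^q\frac{\exp_{q-k}(-\mu_h)}{k!}\int T(x_1,\dots,x_k)\,d\lambda_h^{\otimes k}.
\end{equation}
Moreover, the following hold for both $\zeta=\Xi$ and $\zeta=\Xi^*$.
\begin{enumerate}
\item[(a)] For $f\in L^2(P_0)$, $\E\,\zeta f=rP_0f$ and $\Var(\zeta f)=rP_0f^2$.
\item[(b)] For $P_0$-integrable $g\ge0$,
\[
\E\prod_{x\in\zeta}g(x)\le\exp\Big\{rP_0(g-1)+\frac r{72}P_0(1-g)_+^2\Big\}.
\]
\item[(c)] For $f\ge0$, $\ \E\sum_{x\in\zeta}f(x,\zeta-x)\le\frac43r\int\E f(x,\zeta)\,P_0(dx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $S$, and let $A_j$ be the sum of $a_{S'}$ over the supersets $S'$ with $j$ further elements. By (A5), $(j+1)A_{j+1}\le A_j$, so $b_S=\sum_j(-1)^jA_j\ge0$. M\"obius inversion gives $\sum_{S'\supseteq S}b_{S'}=a_S$, which equals $1$ for $S=\emptyset$. Thus, given the survey, units $i_1,\dots,i_k$ from the distinct PSUs of a set $S$ with $|S|=k\le q$ are all kept with probability $\kappa_S\prod_j\rho w_{i_j}$.

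Without replacement, these units are all sampled with probability $\pi_S\prod_j\pi_{i_j|c_j}$. Given only the population, they are therefore all kept with probability $\rho^kN_h^k/(N_h)_k$. Sum over the $(N_h)_k$ ordered tuples of distinct PSUs, which are independent and identically distributed. This shows that the $k$th factorial moment measure of $\Xi^h$ is $\lambda_h^{\otimes k}$ for $k\le q$, where $\lambda_h$ is the mean measure of $\Xi^h$. In the with-replacement model the same follows by summing over the $(n_h)_k$ tuples of sampled PSUs. In both cases $\sum_h\lambda_h=rP_0$, and $\mu_h=\E\sum_ca_{\{c\}}\le1/4$.

The multiset $\Xi^h$ has at most $q$ points. Taking expectations in Newton's formula
\[
T(x_1,\dots,x_n)=\sum_{J\subseteq\{1,\dots,n\}}\Big(\prod_{j\in J}\Delta_{x_j}\Big)T(\emptyset)
\]
gives the first equality in \eqref{newton}. Expanding the differences gives the second.

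Statements (a)--(c) are standard for the Poisson process $\Xi^*$ (Last and Penrose, 2017), so consider $\Xi$. Part (a) follows from the first two factorial moments.

For (b), the expectation equals $\prod_h\exp_q(a_h)$, where $a_h=\lambda_h(g-1)\ge-1/4$. If $a\ge0$, then $\exp_q(a)\le e^a$. If $-1/4\le a<0$, then
\[
0\le\exp_q(a)\le e^a+|a|^3/6\le e^a(1+e^{1/4}a^2/24)\le\exp(a+a^2/18).
\]
In this second case $a_h^2\le\mu_h\lambda_h(1-g)_+^2\le\frac14\lambda_h(1-g)_+^2$. Multiplying over $h$ gives (b).

For (c), condition on all strata but $h$, and expand both sides of the corresponding inequality for $\Xi^h$ and $\lambda_h$ by the last sum in \eqref{newton}. The terms with $j$ remaining points have coefficients $\exp_{q-j-1}(-\mu_h)/j!$ on the left and $\exp_{q-j}(-\mu_h)/j!$ on the right. Every $\exp_k(-\mu_h)$ lies in $[3/4,1]$. Summing over $h$ gives (c).
\end{proof}

\begin{lemma}\label{local}
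For $\zeta=\Xi$ and $\zeta=\Xi^*$, the posterior and its restriction to $B$ are almost surely well defined, and $\E\,\Pi(B^c\mid\zeta)\le3/(r\eps^2)$.
\end{lemma}

\begin{proof}
Put $Z(A)=\int_A\prod_{x\in\zeta}L_\theta(x)\,\Pi(d\theta)$, which is almost surely finite by Lemma~\ref{law}(b). Let $K$ be the set in (A2). Its members satisfy $d(p_\theta,p_0)\le\eps$ and $L_\theta>0$ almost surely under $P_0$. By (A2) and (A3), $\Pi(K\cap B)>0$, so $Z(B)>0$ almost surely.

Jensen's inequality gives $\log Z(\Theta)\ge\log\Pi(K)+\zeta\bar\ell$, where $\bar\ell=\int\log L_\theta\,\Pi(d\theta\mid K)$. By Lemma~\ref{law}(a), $\zeta\bar\ell$ has mean at least $-r\eps^2$ and variance at most $r\eps^2$. So with probability at least $1-1/(r\eps^2)$,
\begin{equation}\label{denom}
Z(\Theta)\ge\exp\{-(C+2)r\eps^2\}.
\end{equation}

\emph{Parameters near the truth.} We have $P_0u_\theta\le0$, and $(1-L)_+\le2(1-\sqrt L)_+$ gives $P_0(1-L_\theta)_+^2\le4d^2(p_\theta,p_0)$. For the set $A_0$ in (A3), Lemma~\ref{law}(b) therefore yields
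\begin{equation}\label{near}
\E Z(A_0)\le\exp(-\tfrac{17}{18}M^2r\eps^2).
\end{equation}

\emph{Parameters far from the truth.} Let $A_\infty=\{d(p_\theta,p_0)>M\eps\}$, and let $A=\Theta_j\cap A_\infty$ be nonempty. Choose a density $p_1$ from $A$ and put $d_1=d(p_1,p_0)>10\eps$. Write $s_0=\sqrt{p_0}$ and $s_1=\sqrt{p_1}$. Let $g=2s_0/(s_0+s_1)$, with $g=0$ where $s_0=0$. Direct calculation gives
\[
P_0(1/g-1)=-d_1^2/4,\qquad P_0(1-1/g)_+^2\le d_1^2/4,\qquad P_0(1-g)_+^2\le d_1^2 .
\]
Pointwise, $|g-1|\le1$, $s_1|g-1|\le|s_0-s_1|$ and $s_1^2(g-1)\le s_1(s_0-s_1)/2$. The last bound integrates to $-d_1^2/4$. For $\theta\in A$, let $s=\sqrt{p_\theta}$, so that $\|s-s_1\|_{L^2}\le d_1/10$. Writing $s^2=s_1^2+2s_1(s-s_1)+(s-s_1)^2$, we obtain
\[
P_0(L_\theta g-1)=\int s^2(g-1)\le(-0.25+0.2+0.01)d_1^2=-0.04\,d_1^2 .
\]
Further, $(1-L_\theta g)_+\le(1-L_\theta)_++(1-g)_+$. The left side therefore has $L^2(P_0)$ norm at most $2(1.1)d_1+d_1=3.2\,d_1$. By the Cauchy--Schwarz inequality and Lemma~\ref{law}(b),
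\begin{align*}
\{\E Z(A)^{1/2}\}^2&\le\E\Big\{Z(A)\prod_{x\in\zeta}g(x)\Big\}\;\E\prod_{x\in\zeta}\frac1{g(x)}\\
&\le\Pi(A)\exp\Big\{rd_1^2\Big(-0.29+\frac{10.49}{72}\Big)\Big\}\le\Pi(A)\,e^{-rd_1^2/7}.
\end{align*}
Summing over $j$ and using (A1) gives
\begin{equation}\label{far}
\E Z(A_\infty)^{1/2}\le\exp\{(C-M^2/14)r\eps^2\}.
\end{equation}

Now $\Pi(B^c\mid\zeta)\le Z(A_0)/Z(\Theta)+\{Z(A_\infty)/Z(\Theta)\}^{1/2}$. Since $M=3C+10$, the bounds \eqref{near} and \eqref{far} show that each term has expectation at most $e^{-r\eps^2}\le1/(r\eps^2)$ on the event \eqref{denom}.
\end{proof}

Let $\tilde L_\theta=1+u_\theta1\{|u_\theta|\le1/2\}$, which takes values in $[1/2,3/2]$. Let $G_\zeta$ and $\tilde G_\zeta$ be the probability measures on $B$ proportional to $\prod_{x\in\zeta}L_\theta(x)\,\Pi(d\theta)$ and to $\prod_{x\in\zeta}\tilde L_\theta(x)\,\Pi(d\theta)$, respectively.

\begin{lemma}\label{trunc}
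For $\zeta=\Xi$ and $\zeta=\Xi^*$, we have $\E\|G_\zeta-\tilde G_\zeta\|_{\rm TV}\le C_q\Lambda$.
\end{lemma}

\begin{proof}
Let $A_x=\{\theta\in B:|u_\theta(x)|>1/2\}$. The two measures are proportional outside $\bigcup_{x\in\zeta}A_x$, so their distance is at most $\sum_{x\in\zeta}\{G_\zeta(A_x)+\tilde G_\zeta(A_x)\}$.

For $x\in\zeta$, put $b=\int_{A_x}|u_\theta(x)|\,dG_{\zeta-x}$. We claim that $G_\zeta(A_x)\le12b$. This is trivial if $b>1/4$. Otherwise, $L_\theta(x)\le3|u_\theta(x)|$ on $A_x$, while $L_\theta(x)\ge1/2$ off $A_x$ and $G_{\zeta-x}(A_x)\le2b$. Hence
\[
G_\zeta(A_x)=\frac{\int_{A_x}L_\theta(x)\,dG_{\zeta-x}}{\int L_\theta(x)\,dG_{\zeta-x}}\le\frac{3b}{(1-2b)/2}\le12b .
\]
The same argument applies to $\tilde G$. By Lemma~\ref{law}(c) and Fubini's theorem, the expected distance is at most
\[
32\,r\sup_{\theta\in B}P_0\big(|u_\theta|1\{|u_\theta|>1/2\}\big)\le2^{q+5}\Lambda .\qedhere
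\]
\end{proof}

\begin{lemma}\label{swap}
Let $|f|\le1$, let $v$ be real and bounded, and put $T(\zeta)=e^{i\zeta v}\int f\,d\tilde G_\zeta^{\otimes m}$. Then, with $k=q+1$,
\[
|\E T(\Xi)-\E T(\Xi^*)|\le C_q\big(m^{k/2}\Lambda+rP_0|v|^k\big).
\]
\end{lemma}

\begin{proof}
Write $\ell_\theta=\log\tilde L_\theta$. Since $|\ell_\theta|\le2|u_\theta|1\{|u_\theta|\le1/2\}$, we have
\begin{equation}\label{ellbound}
r\sup_{\theta\in B}P_0|\ell_\theta|^k\le2^k\Lambda .
\end{equation}

\emph{Step 1: differences of order $k$.} Fix $\zeta$ and $x_1,\dots,x_k$. For $s\in[0,1]^k$, let $G^s$ be the probability measure proportional to $\exp\{\sum_js_j\ell_\theta(x_j)\}\,\tilde G_\zeta(d\theta)$. Then $G^s\le3^k\tilde G_\zeta$, and
\[
\Delta^kT(\zeta)=e^{i\zeta v}\int_{[0,1]^k}\partial_{s_1}\cdots\partial_{s_k}\Big\{e^{i\sum_js_jv(x_j)}\int f\,d(G^s)^{\otimes m}\Big\}\,ds .
\]
Put $Y_j=\sum_{a\le m}\ell_{\theta_a}(x_j)$. For a nonempty index set $J$, the mixed derivative of $\int f\,d(G^s)^{\otimes m}$ in the variables $(s_j)_{j\in J}$ is the joint cumulant of $f$ and $(Y_j)_{j\in J}$ under $(G^s)^{\otimes m}$. Center the $Y_j$, expand the cumulant in moments, and apply H\"older's inequality. This bounds the cumulant by $C_q\prod_{j\in J}\|Y_j-\E Y_j\|_k$. By the Marcinkiewicz--Zygmund inequality,
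\[
\|Y_j-\E Y_j\|_k\le C_q\sqrt m\,\Big\{\int|\ell_\theta(x_j)|^k\,d\tilde G_\zeta\Big\}^{1/k}.
\]
Leibniz's rule and the inequality between arithmetic and geometric means now give
\begin{equation}\label{diff}
|\Delta^kT(\zeta)|\le C_q\sum_{j=1}^k\Big\{m^{k/2}\int|\ell_\theta(x_j)|^k\,d\tilde G_\zeta+|v(x_j)|^k\Big\}.
\end{equation}

\emph{Step 2: exchanging one stratum.} Let $\Xi^{*h}_t$ be a Poisson process with intensity $t\lambda_h$. For a fixed multiset $\eta$, put
\[
g(t)=\E T(\eta+\Xi^{*h}_t)=e^{-t\mu_h}\sum_{n\ge0}\frac{t^n}{n!}\int T(\eta+x_1+\dots+x_n)\,d\lambda_h^{\otimes n}.
\]
Repeated differentiation of the series gives $g^{(j)}(t)=\int\E\Delta^jT(\eta+\Xi^{*h}_t)\,d\lambda_h^{\otimes j}$. So \eqref{newton} says that $\E T(\eta+\Xi^h)$ is the Taylor polynomial of $g$ of degree $q$ at zero, evaluated at $t=1$. It differs from $g(1)$ by at most $\sup_{0\le t\le1}|g^{(k)}(t)|/k!$.

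We have $\tilde G_{\eta+\zeta}\le3^{|\zeta|}\tilde G_\eta$, and $\E\,3^{|\Xi^{*h}_t|}=e^{2t\mu_h}\le e^{1/2}$. With \eqref{diff} this gives
\begin{equation}\label{one}
\big|\E T(\eta+\Xi^{*h}_1)-\E T(\eta+\Xi^h)\big|\le C_q\Big\{m^{k/2}\int\lambda_h|\ell_\theta|^k\,d\tilde G_\eta+\lambda_h|v|^k\Big\}.
\end{equation}

\emph{Step 3: summing over strata.} For $y\in[0,1]$, form $\zeta_y$ by letting each stratum independently contribute $\Xi^{*h}_1$ with probability $y$, and $\Xi^h$ otherwise. Then $\zeta_0$ has the law of $\Xi$, and $\zeta_1$ has the law of $\Xi^*$. Let $\eta_h$ be the contribution to $\zeta_y$ of the strata other than $h$. Then
\[
\frac{d}{dy}\E T(\zeta_y)=\sum_h\big\{\E T(\eta_h+\Xi^{*h}_1)-\E T(\eta_h+\Xi^h)\big\}.
\]
Stratum $h$ contributes no points with probability at least $1-\mu_h\ge3/4$, independently of $\eta_h$, and on that event $\zeta_y=\eta_h$. Therefore
\[
\sum_h\E\int\lambda_h|\ell_\theta|^k\,d\tilde G_{\eta_h}\le\frac43\,\E\int\sum_h\lambda_h|\ell_\theta|^k\,d\tilde G_{\zeta_y}\le\frac43\,2^k\Lambda,
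\]
by \eqref{ellbound} and $\sum_h\lambda_h=rP_0$. Insert \eqref{one} into the derivative and integrate over $y$.
\end{proof}

\begin{lemma}\label{clt}
In the notation of the proof of Theorem~\ref{intervals}, suppose $rV\to\tau^2$. Then $(S_0,S_1-S_0,S_2-S_0)$ converges in law to three independent centered normal variables with variances $\tau^2$, $\sigma^2-\tau^2$ and $\sigma^2-\tau^2$.
\end{lemma}

\begin{proof}
The three variables are centered. They are uncorrelated, because $S_1$ and $S_2$ are independent given $\mathcal F$ with conditional mean $S_0$. By Lemma~\ref{law}(a), their variances are $rV$, $\sigma^2-rV$ and $\sigma^2-rV$.

Write $S_b=\sum_hS_{bh}$ for $b=0,1,2$, by stratum. The triples $(S_{0h},S_{1h},S_{2h})$ are independent over $h$. A stratum contributes at most $q$ points, so for each $\delta>0$,
\[
\sum_h\E(|S_{1h}|-\delta)_+^2\le q^2P_0\big(\varphi^21\{|\varphi|>\delta\sqrt r/q\}\big)\to0 .
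\]
The function $x\mapsto(|x|-\delta)_+^2$ is convex. By Jensen's inequality, the same bound holds for $S_{0h}=\E(S_{1h}\mid\mathcal F)$ and for $\E S_{1h}$. The centered triples thus satisfy Lindeberg's condition, and the Lindeberg--Feller theorem applies.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Carmona, P. and Hu, Y. (2006). Universality in Sherrington--Kirkpatrick's spin glass model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 215--222.
\item Castillo, I. and Rousseau, J. (2015). A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43, 2353--2383.
\item Chatterjee, S. (2006). A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34, 2061--2076.
\item Comment on ``Complex sampling designs: uniform limit theorems and applications'' (2026). arXiv:2612.07735.
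\item Das, S., Bandyopadhyay, D. and Pati, D. (2025). Model-based inference in complex surveys through targeted resampling of weights. arXiv:2504.11636.
\item Follmann, D., Proschan, M. and Leifer, E. (2003). Multiple outputation: inference for complex clustered data by averaging analyses from independent data. \emph{Biometrics} 59, 420--429.
\item Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.
\item Ghosal, S. and van der Vaart, A. W. (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press.
\item Gunawan, D., Panagiotelis, A., Griffiths, W. and Chotikapanich, D. (2020). Bayesian weighted inference from surveys. \emph{Aust. N. Z. J. Stat.} 62, 71--94.
\item Han, Q. and Wellner, J. A. (2021). Complex sampling designs: uniform limit theorems and applications. \emph{Ann. Statist.} 49, 459--485.
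\item Hinkins, S., Oh, H. L. and Scheuren, F. (1997). Inverse sampling design algorithms. \emph{Survey Methodology} 23, 11--21.
\item Hoffman, E. B., Sen, P. K. and Weinberg, C. R. (2001). Within-cluster resampling. \emph{Biometrika} 88, 1121--1134.
\item Korada, S. B. and Montanari, A. (2011). Applications of the Lindeberg principle in communications and statistical learning. \emph{IEEE Trans. Inform. Theory} 57, 2440--2450.
\item Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\item Le\'on-Novelo, L. G. and Savitsky, T. D. (2019). Fully Bayesian estimation under informative sampling. \emph{Electron. J. Stat.} 13, 1608--1645.
\item Morikawa, K., Kim, J. K. and Chang, W. (2026). Coherent and robust Bayesian inference under informative sampling via sample-level weight models. arXiv:2609.16225.
\item Rao, J. N. K., Scott, A. J. and Benhin, E. (2003). Undoing complex survey data structures: some theory and applications of inverse sampling. \emph{Survey Methodology} 29, 107--128.
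\item Savitsky, T. D. and Toth, D. (2016). Bayesian estimation under informative sampling. \emph{Electron. J. Stat.} 10, 1677--1708.
\item Walker, S. G., Lijoi, A. and Pr\"unster, I. (2007). On rates of convergence for posterior distributions in infinite-dimensional models. \emph{Ann. Statist.} 35, 738--746.
\item Williams, M. R., McGuire, F. H. and Savitsky, T. D. (2025). Uncertainty quantification for multi-level models using the survey-weighted pseudo-posterior. arXiv:2510.09401.
\item Williams, M. R. and Savitsky, T. D. (2020). Bayesian estimation under informative sampling with unattenuated dependence. \emph{Bayesian Anal.} 15, 57--77. arXiv:1807.05066.
\item Williams, M. R. and Savitsky, T. D. (2021). Uncertainty estimation for pseudo-Bayesian inference under complex sampling. \emph{Int. Stat. Rev.} 89, 72--107.
\end{list}

\end{document}
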